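\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\Delta}
\newcommand{\ord}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{The complexity of the twisted Alexander vanishing order of knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Friedl and Vidussi, every non-fibered knot has a finite quotient whose twisted Alexander polynomial is zero. We determine how hard it is to find such a quotient of a given type. For each finite group $G$, either no knot has such a quotient isomorphic to $G$, or deciding whether a knot has one is NP-complete. The smallest order of such a quotient is NP-hard to approximate within any constant factor. Both results follow from a surgery construction which keeps all finite quotients of a knot group up to a given order, and cuts down the set of representations with zero polynomial by arbitrary equations in the group ring of the commutator subgroup.
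\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The twisted Alexander polynomial of Lin \cite{Lin} and Wada \cite{Wada} is attached to a knot $K\subset S^3$ and a representation of its group $G(K)$. Like the classical Alexander polynomial, it is given by a determinant and is easy to compute. Unlike the classical polynomial, it can be zero. This never happens for a fibered knot, and the converse is a deep theorem.

\begin{theorem}[{Friedl--Vidussi \cite[Theorem 1.2]{FV13}}]\label{thm:FV}
If $K$ is not fibered, then $\D_K^{\rho\circ f}(t)=0$ for some epimorphism $f$ from $G(K)$ to a finite group $G$, where $\rho$ is the regular representation of $G$.
\end{theorem}

Following Ishikawa, Morifuji and Suzuki \cite{IMS}, such a $G$ is called a \emph{twisted Alexander vanishing (TAV) group of $K$}. The least order of a TAV group of $K$ is the \emph{TAV order} $\ord(K)$, and $\ord(K)=+\infty$ if $K$ is fibered. They proved that $G$ is a TAV group of some knot exactly when $G$ is normally generated by one element and $[G,G]$ is not a $p$-group \cite[Theorem 1.5]{IMS}. They also showed that $\ord(K)\geq24$, with equality for $9_{35}$ and $9_{46}$. Their later papers \cite{IMS2,IMS3} construct knots with given TAV groups and study group extensions. For earlier characterizations of vanishing, see \cite{SW}.

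The problem which motivates \cite{MS,IMS} goes in the other direction: given the knot, find its TAV groups, and in particular the smallest one. The values for knots with at most ten crossings in \cite{IMS} were obtained by computer search, and most of these knots remain undecided. We show that the difficulty is inherent in the problem. Knots are given by diagrams throughout, and all reductions are polynomial-time many-one reductions. Our first result is a dichotomy covering every finite group.

\begin{theorem}\label{thm:dichotomy}
Fix a finite group $G$, and consider the problem of deciding whether $G$ is a TAV group of a given knot. If $G$ is normally generated by one element and $[G,G]$ is not a $p$-group, then this problem is NP-complete. For every other $G$, the answer is always negative.
\end{theorem}

The last sentence is the result of \cite{IMS} quoted above. The closest earlier hardness theorem is due to Kuperberg and Samperton \cite{KS}. They showed that, for a non-abelian simple group $G$ and a prescribed class of the meridian, it is NP-complete to decide whether $G(K)$ maps onto $G$. The hardness in Theorem \ref{thm:dichotomy} has a different origin, and it includes solvable and even metabelian groups. For instance, $G(K)$ maps onto the dihedral group $D_{15}$ of order $30$ exactly when $15$ divides the determinant of $K$. It is nevertheless NP-complete to decide whether one of these epimorphisms has zero polynomial.

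Our second result concerns the TAV order itself. Recall that DP is the class of intersections of a language in NP with a language in coNP \cite{PY}.

\begin{theorem}\label{thm:order}
The following statements hold.
\begin{itemize}
\item[(i)] For every $n\geq24$, deciding whether $\ord(K)\leq n$ is NP-complete. In particular, so is deciding whether $\ord(K)=24$.
\item[(ii)] For every finite value $n>24$ of $\ord$, deciding whether $\ord(K)=n$ is DP-complete.
\item[(iii)] For every $N\geq24$, it is NP-hard to distinguish knots with $\ord(K)=24$ from knots with $N<\ord(K)<+\infty$.
\end{itemize}
\end{theorem}

Thus, unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm approximates the TAV order of non-fibered knots within a constant factor. Unless $\mathrm{NP}=\mathrm{coNP}$, lower bounds such as $\ord(K)\geq126$ in \cite[Theorem 1.3]{IMS} have no short certificates in general.

Both theorems come from a general statement: the vanishing of twisted Alexander polynomials can be prescribed by equations. Let $\cV_N(K)$ be the set of equivalence classes of irreducible complex representations $\tau$ of $G(K)$ such that the image of $\tau$ has order at most $N$ and $\D_K^\tau(t)=0$. Let $G(K)'$ denote the commutator subgroup.

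\begin{theorem}\label{thm:cut}
Let $N\geq2$, let $J$ be a knot, and let $\cR$ be a finite subset of $\Z[G(J)']$. There is a knot $K$ with the following properties.
\begin{itemize}
\item[(i)] For every group $Q$ of order at most $N$, there is a bijection between $\mathrm{Hom}(G(K),Q)$ and $\mathrm{Hom}(G(J),Q)$. It is natural in $Q$ and preserves images.
\item[(ii)] Under these bijections,
$$\cV_N(K)=\{\tau\in\cV_N(J)\mid \tau(r)=0\text{ for all }r\in\cR\}.$$
\item[(iii)] For fixed $N$, a diagram of $K$ can be computed in polynomial time from a diagram of $J$ and from $\cR$. Here each element of $\cR$ is written out as a signed sum of words in the Wirtinger generators.
\end{itemize}
\end{theorem}

Vanishing is preserved by Galois conjugation and by tensoring with a one-dimensional representation. Call a subset of $\cV_N(J)$ \emph{saturated} if it contains every element of $\cV_N(J)$ obtained from one of its members by these operations. There are no other constraints.

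\begin{corollary}\label{cor:subset}
Every saturated subset of $\cV_N(J)$ equals $\cV_N(K)$ for some knot $K$ satisfying Theorem \ref{thm:cut}(i).
\end{corollary}

Modifying a knot by surgery on an unlink in order to control its Alexander module goes back to Levine \cite{Levine} and Rolfsen \cite{Rolfsen}. We hide the surgery from small groups by making its coefficient divisible by $N!$. The same divisibility is used for cables in \cite[Proposition 2.11]{IMS}. The main difficulty is that one surgery of polynomial size must act correctly on exponentially many representations. We deal with this by making the effective surgery slope a polynomial of large degree in $t$.

One would also like an explicit upper bound for $\ord(K)$ in terms of the crossing number. We do not obtain one; see Section \ref{sec:remark}.

Section \ref{sec:prelim} collects the facts on twisted homology that we use. In Section \ref{sec:proof} we deduce Theorems \ref{thm:dichotomy} and \ref{thm:order} and Corollary \ref{cor:subset} from Theorem \ref{thm:cut}, which is proved in Section \ref{sec:cut}. Section \ref{sec:remark} lists open problems.

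%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prelim}

\subsection{Twisted Alexander polynomials}

Let $E_K$ be the exterior of $K$, and let $\phi\colon G(K)\to\Z$ be the abelianization, so that $\ker\phi=G(K)'$. Let $\tau\colon G(K)\to\mathrm{GL}(d,\C)$ have finite image. We may assume that $\tau$ is unitary. The space $V=V_\tau=\C(t)^d$ of row vectors is a right $G(K)$-module by
$$a\cdot g=t^{\phi(g)}a\,\tau(g).$$
The polynomial $\D_K^\tau(t)$ is the order of $H_1(E_K;\C[t^{\pm1}]^d)$. Therefore
\begin{equation}\label{eq:zero}
\D_K^\tau(t)=0\quad\Longleftrightarrow\quad H_1(E_K;V_\tau)\neq0.
\end{equation}
The regular representation is a direct sum in which every irreducible representation occurs. Hence, for an epimorphism $f\colon G(K)\to G$, we have $\D_K^{\rho\circ f}(t)=0$ if and only if $\D_K^{\sigma\circ f}(t)=0$ for some irreducible representation $\sigma$ of $G$. Such a $\sigma$ has dimension greater than one, since the classical Alexander polynomial is non-zero.

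\begin{lemma}\label{lem:sum}
If $J=J_0\#\cdots\#J_n$, then $H_1(E_J;V_\tau)\cong\bigoplus_iH_1(E_{J_i};V_\tau)$. Moreover, $\ord(J)=\min_i\ord(J_i)$.
\end{lemma}

\begin{proof}
The exterior $E_J$ is the union of the $E_{J_i}$ along meridional annuli. For a meridian $x$, the matrix $t\tau(x)-1$ is invertible over $\C(t)$, so these annuli are acyclic. The Mayer--Vietoris sequence gives the first claim. The second is \cite[Theorem 1.2(iii)]{IMS}.
\end{proof}

\subsection{Homology classes of loops}

Let $J$ be a knot with Wirtinger generators $x_1,\dots,x_\nu$. Suppose that the image of $\tau$ has order at most $N$, where $N\geq2$, and put $\cN=\ker\tau\cap\ker\phi$. A loop $c\in\cN$ and a vector $a\in V$ define a class $a\otimes c\in H_1(E_J;V)$. It is linear in $a$, and
\begin{equation}\label{eq:loops}
a\otimes cc'=a\otimes c+a\otimes c',\qquad a\otimes gcg^{-1}=(a\cdot g)\otimes c
\end{equation}
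for $c,c'\in\cN$ and $g\in G(J)$.

\begin{lemma}\label{lem:short}
The space $H_1(E_J;V)$ is spanned by the classes $a\otimes\omega$, where $a\in V$ and $\omega\in\cN$ is a word of length at most $4N^2$ in the $x_i^{\pm1}$.
\end{lemma}

\begin{proof}
Put $x=x_1$, and let $l\leq N$ be the order of $\tau(x)$. The element $x^l$ is central in $G(J)/\cN$ and acts on $V$ as the scalar $t^l\neq1$. Thus $H_1(G(J)/\cN;V)=0$. By the five-term exact sequence, the classes $a\otimes c$ with $c\in\cN$ span $H_1(E_J;V)$. In view of \eqref{eq:loops}, it remains to generate $\cN$ normally by words of length at most $4N^2$.

Put $y_i=x_ix^{-1}$. The commutators $[x^l,y_i]$ lie in $\cN$ and have length at most $2N+4\leq4N^2$. Modulo their normal closure, $\ker\phi$ is generated by the elements $x^jy_ix^{-j}$ with $0\leq j<l$, each of length at most $2N$. The subgroup $\cN$ has index at most $N$ in $\ker\phi$. By Schreier's lemma it is generated, modulo the same normal closure, by words of length at most $2N-1$ in these elements.
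\end{proof}

\subsection{The intersection form on the boundary}\label{sub:form}

Give $\C(t)$ the involution which conjugates scalars and sends $t$ to $t^{-1}$. The Hermitian form $\la a,b\ra=\sum_ja_j\bar b_j$ on $V$ is invariant under $G(J)$. Evaluation on the unit circle shows that
\begin{equation}\label{eq:pos}
\sum_i\la a_i,a_i\ra=0\quad\Longrightarrow\quad a_i=0\text{ for all }i.
\end{equation}

Let $L_1,\dots,L_s$ be disjoint simple closed curves in $E_J$ representing elements of $\cN$. Let $Y$ be the exterior of $J\cup L_1\cup\dots\cup L_s$, with coefficients $V$ pulled back from $E_J$. Write $\mu_i,\lambda_i$ for the meridian and longitude of $L_i$. The torus $\partial E_J$ is acyclic, and the monodromy on the other boundary tori is trivial. Hence
$$H_1(\partial Y;V)=\bigoplus_i(V\mu_i\oplus V\lambda_i).$$
The intersection form on this space is the orthogonal sum of the forms
\begin{equation}\label{eq:form}
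(a\mu_i+b\lambda_i)\cdot(a'\mu_i+b'\lambda_i)=\la a,b'\ra-\la b,a'\ra.
\end{equation}
We use two standard facts.
\begin{itemize}
\item[(a)] By Poincar\'e--Lefschetz duality, the kernel of $H_1(\partial Y;V)\to H_1(Y;V)$ is Lagrangian. That is, the form vanishes on it and it has half the dimension.
\item[(b)] Dehn filling along $\mu_i+m\lambda_i$ attaches a $2$-cell and a $3$-cell. It therefore replaces $H_1(Y;V)$ by its quotient by the image of $V(\mu_i+m\lambda_i)$. This includes the case $m=0$.
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof}\label{sec:proof}

In this section we assume Theorem \ref{thm:cut}.

\subsection{A reduction from satisfiability}

We reduce from 3-SAT, which is NP-complete \cite{GJ}.

\begin{proposition}\label{pro:reduction}
Fix a knot $J_*$, a TAV group $G$ of $J_*$, and an integer $N\geq|G|$. There is a polynomial-time algorithm which turns a 3-SAT formula $\Phi$ into a knot $K_\Phi$ such that:
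\begin{itemize}
\item[(i)] if $\Phi$ is satisfiable, then $G$ is a TAV group of $K_\Phi$;
\item[(ii)] if $\Phi$ is not satisfiable, then $\ord(K_\Phi)>N$;
\item[(iii)] in either case, $\ord(K_\Phi)\geq\min\{\ord(J_*),N+1\}$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose an epimorphism $f_*\colon G(J_*)\to G$ and an irreducible representation $\sigma$ of $G$ with $\D_{J_*}^{\sigma\circ f_*}(t)=0$. Fix a meridian $x$. Let $f_{\mathrm{ab}}\colon G(J_*)\to G$ be the homomorphism with cyclic image which sends $x$ to $f_*(x)$.

For each $h\in[G,G]$, choose $\tilde h\in G(J_*)'$ with $f_*(\tilde h)=h$, and put
$$z=\sum_{h\in[G,G]}\tilde h\in\Z[G(J_*)'],\qquad k=|[G,G]|.$$
Since $\sigma$ is irreducible of dimension greater than one, it has no non-zero vector fixed by $[G,G]$. Therefore
\begin{equation}\label{eq:switch}
\sigma(f_*(z))=0,\qquad\sigma(f_{\mathrm{ab}}(z))=k\cdot\mathrm{id}.
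\end{equation}

Let $v_1,\dots,v_n$ be the variables of $\Phi$. Let $J=J_0\#\cdots\#J_n$, where each $J_i$ is a copy of $J_*$. The group $G(J)$ is the amalgamated product of the $G(J_i)$ over $\la x\ra$. Let $z_i$ be the copy of $z$ in the $i$-th factor. To the literal $v_i$ we associate $z_i$, and to its negation we associate $k-z_i$. Let $\cR\subset\Z[G(J)']$ consist of the following elements, where $1\leq i\leq n$:
\begin{itemize}
\item[(R1)] $z_i-x_jz_ix_j^{-1}$, for every Wirtinger generator $x_j$ of $J$;
\item[(R2)] $z_i(k-z_i)$;
\item[(R3)] for each clause, the product of the elements associated to its literals.
\end{itemize}
Both $J$ and $\cR$ have size polynomial in $\Phi$. Let $K_\Phi$ be the knot given by Theorem \ref{thm:cut}.

(i) Fix a satisfying assignment. Define $f\colon G(J)\to G$ to be $f_*$ on $G(J_0)$. On $G(J_i)$ with $i\geq1$, let it be $f_*$ if $v_i$ is true and $f_{\mathrm{ab}}$ if $v_i$ is false. These maps agree on $x$, and $f$ is onto, so $\tau=\sigma\circ f$ is irreducible.

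By \eqref{eq:switch}, each $\tau(z_i)$ is the scalar $0$ or $k$, and $\tau$ kills the element associated to any true literal. Hence $\tau$ kills $\cR$. Lemma \ref{lem:sum}, applied to the summand $J_0$, gives $\D_J^\tau(t)=0$. Thus $\tau\in\cV_N(K_\Phi)$, and $G$ is a TAV group of $K_\Phi$.

(ii) Suppose that $\ord(K_\Phi)\leq N$. Then there is some $\tau\in\cV_N(K_\Phi)$, and it kills $\cR$. By (R1) and Schur's lemma, each $\tau(z_i)$ is a scalar. By (R2), this scalar is $0$ or $k$. Declare $v_i$ to be true when it is $0$. By (R3), every clause contains a true literal.

(iii) Since $\cV_N(K_\Phi)\subset\cV_N(J)$, every TAV group of $K_\Phi$ of order at most $N$ is a TAV group of $J$. Finally, $\ord(J)=\ord(J_*)$ by Lemma \ref{lem:sum}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dichotomy}}

The problem lies in NP. A certificate lists the images in $G$ of the Wirtinger generators. One checks the relations and surjectivity, and then checks that Wada's determinant \cite{Wada} is zero. This is the determinant of a matrix over $\Z[t^{\pm1}]$ of linear size, whose entries have bounded degree and bounded coefficients. It can be computed in polynomial time.

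Suppose that $G$ is normally generated by one element and that $[G,G]$ is not a $p$-group. By \cite[Theorem 1.5]{IMS}, $G$ is a TAV group of some knot $J_*$. Proposition \ref{pro:reduction} with $N=|G|$ then reduces 3-SAT to our problem. For all other $G$, the same theorem of \cite{IMS} says that the answer is always negative. \qed

\subsection{Proof of Theorem \ref{thm:order}}

We have $\ord(9_{46})=24$ and $\ord(K)\geq24$ for every $K$ \cite[Theorems 1.2(i) and 1.3(i)]{IMS}. Apply Proposition \ref{pro:reduction} to $9_{46}$, a TAV group of it of order $24$, and an integer $N\geq24$. We obtain knots $K_\Phi^N$ such that $\ord(K_\Phi^N)=24$ if $\Phi$ is satisfiable, and $\ord(K_\Phi^N)>N$ otherwise.

(i) There are finitely many groups of order at most $n$, so the problem lies in NP. The knots $K_\Phi^n$ show that it is NP-hard.

(ii) The problem lies in DP by (i). Choose a knot $J_*$ with $\ord(J_*)=n$ and a TAV group of $J_*$ of order $n$. Proposition \ref{pro:reduction} with $N=n$ gives knots $K_\Phi$ such that $\ord(K_\Phi)=n$ if $\Phi$ is satisfiable, and $\ord(K_\Phi)>n$ otherwise. By Lemma \ref{lem:sum}, we have $\ord(K_\Phi\#K_\Psi^n)=n$ exactly when $\Phi$ is satisfiable and $\Psi$ is not. This condition on pairs of formulas is DP-complete \cite{PY}.

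(iii) The TAV order is unbounded on non-fibered knots \cite[Theorem 1.2(ii)]{IMS}, so we may fix $K_0$ with $N<\ord(K_0)<+\infty$. The knots $K_\Phi^N\#K_0$ give the required reduction. \qed

\subsection{Proof of Corollary \ref{cor:subset}}

Let $\mathcal S\subset\cV_N(J)$ be saturated. Choose a finite quotient $Q$ of $G(J)$ through which every homomorphism to a group of order at most $N$ factors, and put $Q'=[Q,Q]$. Consider the irreducible representations of $Q'$ which occur in $\tau|_{Q'}$ for some $\tau\in\mathcal S$. Let $e\in\C[Q']$ be the sum of their central idempotents.

The set $\mathcal S$ is Galois invariant, so $|Q'|(1-e)$ lies in $\Z[Q']$. Lift this element to $r\in\Z[G(J)']$. Every $\tau\in\mathcal S$ kills $r$. Conversely, suppose that $\tau'\in\cV_N(J)$ kills $r$. Then $\tau'|_{Q'}$ shares a constituent with $\tau|_{Q'}$ for some $\tau\in\mathcal S$. By Frobenius reciprocity, $\tau'$ occurs in
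$$\mathrm{Ind}_{Q'}^Q(\tau|_{Q'})=\bigoplus_\chi\tau\otimes\chi,$$
where $\chi$ runs over the characters of $Q/Q'$. Hence $\tau'\in\mathcal S$. Now apply Theorem \ref{thm:cut} with $\cR=\{r\}$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Prescribing the vanishing of twisted Alexander polynomials}\label{sec:cut}

We now prove Theorem \ref{thm:cut}. We may assume that $\cR$ is not empty. Put $m=N!$.

The knot $K$ will be obtained from $J$ by $1/m$-surgery on an unlink with two families of components. The curves $L_i$ encode $\cR$. They are zero in the twisted homology when $\tau$ kills $\cR$, and they generate it otherwise. The curves $e_i$ ensure that, in the second case, the surgery really kills the homology.

\subsection{Construction of the knot}\label{sub:construction}

Let $\Omega$ be the set of words in the Wirtinger generators which have length at most $5N^2$ and exponent sum zero. For $r=\sum_gn_gg\in\cR$ and $\omega\in\Omega$, put
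$$c(r,\omega)=\prod_g\,(g\,\omega^mg^{-1})^{n_g},$$
with the factors in any order. List these words as $c_1,\dots,c_s$. For fixed $N$, their total length is polynomial in the input. Each $c_i$ lies in $\ker\phi$ and is killed by every homomorphism to a group of order at most $N$.

\medskip\noindent\emph{The curves $L_i$.}
Beside the diagram of $J$, draw round circles $L_1,\dots,L_s$ bounding disjoint flat discs. For each letter $x_j^{\pm1}$ of $c_i$, in order, pull a finger of the arc $x_j$ over the original diagram and hook it around $L_i$ with the appropriate sign. If the $L_i$ are ignored, this is an isotopy of $J$. Retracting the fingers shows that $L_i$ represents $c_i$ in $E_J$.

We obtain a diagram of $J\cup L_1\cup\dots\cup L_s$ with a polynomial number $\kappa$ of crossings. Inserting cancelling letters if necessary, we may assume that every component has an undercrossing. The diagram then has $\kappa$ arcs. Let $Y$ be the exterior of this link, and put
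$$D=m(2N\kappa^2+1).$$

\medskip\noindent\emph{The curves $e_i$.}
Take the Borromean rings in their standard position, as three ellipses in the coordinate planes. Cutting one component open gives a tangle in a ball which consists of an arc and two circles $e$ and $o$. The circle $o$ bounds a disc missing the arc. The circle $e$ bounds a disc which misses $o$ and meets the arc in two points of opposite signs. The subarc between these two points, closed up inside the disc of $e$, links $o$ once.

Insert a copy of this tangle into each $L_i$, and call its circle $e$ by the name $e_i$. Replace $o$ by $D$ parallel copies, and join these to a nearby arc of $J$ by parallel bands. Choose the orientations coherently, and let the bands avoid the interiors of the two discs above. We keep the names $J$ and $L_i$. The resulting link has three properties.
\begin{itemize}
\item[(P1)] Deleting the $e_i$ gives back the link $J\cup L_1\cup\dots\cup L_s$ up to isotopy. Indeed, the copies of $o$ can then be retracted across their discs.
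\item[(P2)] The curve $e_i$ bounds a disc which misses $J$ and the other curves $e_j$ and $L_j$, and meets $L_i$ in two points of opposite signs. The subarc of $L_i$ between them, closed up in this disc, represents the $D$-th power of a meridian in $G(J)$, up to inversion.
\item[(P3)] The curves $L_i$ and $e_i$ together form an unlink. The inserted tangle is fixed, so the whole link has a diagram of polynomial size in which these curves bound disjoint flat discs.
\end{itemize}

Let $Y'$ be the exterior of the whole link. Write $\mu_i,\lambda_i$ for the meridian and longitude of $L_i$, and $\nu_i,\varepsilon_i$ for those of $e_i$. Fill $Y'$ along all the slopes
$$\mu_i+m\lambda_i\qquad\text{and}\qquad\nu_i+m\varepsilon_i.$$
By (P3), the ambient manifold is again $S^3$. We define $K$ to be the image of $J$. A diagram of $K$ is obtained by inserting $m$ full twists in the strands passing through each flat disc. This proves Theorem \ref{thm:cut}(iii).

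\medskip\noindent\emph{Homomorphisms to small groups.}
The group $G(K)$ is the quotient of $\pi_1(Y')$ by the relations $\mu_i\lambda_i^m=\nu_i\varepsilon_i^m=1$. The group $G(J)$ is its quotient by the relations $\mu_i=\nu_i=1$. In a group of order at most $N$, every $m$-th power is trivial, so these two sets of relations are equivalent. This proves Theorem \ref{thm:cut}(i).

All the curves $L_i$ and $e_i$ have linking number zero with $J$. Hence the abelianizations of $G(K)$ and $G(J)$ also agree on $\pi_1(Y')$. Corresponding representations therefore define the same coefficient system on $Y'$.

\subsection{Two lemmas}

For the rest of this section, fix an irreducible representation $\tau$ of $G(J)$ of dimension $d$ whose image has order at most $N$. Note that $d\leq N$. Put $V=V_\tau$. The curves $L_i$ and $e_i$ represent elements of $\cN=\ker\tau\cap\ker\phi$, so Section \ref{sub:form} applies to both $Y$ and $Y'$.

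\begin{lemma}\label{lem:classes}
If $\tau$ kills $\cR$, then all the classes $a\otimes c_i\in H_1(E_J;V)$ are zero. Otherwise they span $H_1(E_J;V)$.
\end{lemma}

\begin{proof}
We have $\omega^m\in\cN$ for every $\omega\in\Omega$, and $\cR\subset\Z[\ker\phi]$. So \eqref{eq:loops} gives
$$a\otimes c(r,\omega)=\bigl(a\,\tau(r)\bigr)\otimes\omega^m,$$
which proves the first claim.

Now let $r\in\cR$ satisfy $\tau(r)\neq0$. Let $\omega\in\cN$ be a word of length at most $4N^2$, and let $u$ be a word of length less than $N$. Then $u\omega u^{-1}\in\Omega$, and
$$a\otimes c(r,u\omega u^{-1})=m\,t^{\phi(u)}\bigl(a\,\tau(r)\tau(u)\bigr)\otimes\omega.$$
The matrices $\tau(u)$ exhaust the image of $\tau$. Since $\tau$ is irreducible, the vectors $a\,\tau(r)\tau(u)$ span $V$. The second claim now follows from Lemma \ref{lem:short}.
\end{proof}

Let $\cL$ be the kernel of $H_1(\partial Y;V)\to H_1(Y;V)$. For $y\in\C(t)$, put
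$$S_y=\Bigl\{\sum_ia_i(y\mu_i+\lambda_i)\Bigm|a_i\in V\Bigr\}\subset H_1(\partial Y;V).$$
Both $\cL$ and $S_y$ have half the dimension of $H_1(\partial Y;V)$. The point of the next lemma is that the value $y_0$ does not depend on $\tau$.

\begin{lemma}\label{lem:transverse}
Suppose that the classes $a\otimes c_i$ span $H_1(E_J;V)$. Then $\cL\cap S_{y_0}=0$, where
$$y_0=\frac1m-m(1-t^D)(1-t^{-D}).$$
\end{lemma}

\begin{proof}
By fact (b), $H_1(E_J;V)$ is the quotient of $H_1(Y;V)$ by the images of the $V\mu_i$. By hypothesis, it is spanned by the images of the $V\lambda_i$. Hence $H_1(\partial Y;V)\to H_1(Y;V)$ is onto. Counting dimensions, we see that $\cL\cap S_y=0$ if and only if $S_y$ maps onto $H_1(Y;V)$.

We express this as a rank condition. Compute $H_1(Y;V)$ from the Wirtinger presentation of our diagram with $\kappa$ arcs. Since $H_0(Y;V)=0$, the $1$-cycles form a subspace of dimension $(\kappa-1)d$ in $V^\kappa$. Let $A(t,y)$ be the matrix whose rows give the boundaries of the $2$-cells and the cycles $a(y\mu_i+\lambda_i)$, with $a$ running over the standard basis of $V$. Then
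\begin{equation}\label{eq:rank}
\cL\cap S_y=0\quad\Longleftrightarrow\quad\operatorname{rank}A(t,y)=(\kappa-1)d.
\end{equation}
The entries of $A$ lie in $\C[t^{\pm1},y]$. They come from Fox derivatives of the Wirtinger relators, the meridians and the longitudes. Each longitude is a word of length at most $\kappa$, so all exponents of $t$ lie in $[-\kappa,\kappa]$.

First take $y=\sqrt{-1}$. By \eqref{eq:form}, the self-intersection of $\sum_ia_i(y\mu_i+\lambda_i)$ is $(y-\bar y)\sum_i\la a_i,a_i\ra$. By \eqref{eq:pos}, this is zero only if all the $a_i$ are zero. The form vanishes on $\cL$, so $\cL\cap S_{\sqrt{-1}}=0$. By \eqref{eq:rank}, the matrix $A$ has a minor of size $(\kappa-1)d$ which is a non-zero polynomial
$$p(t,y)=\sum_{j=0}^qp_j(t)\,y^j,\qquad p_q\neq0.$$
All exponents of $t$ in the $p_j$ lie in $[-N\kappa^2,N\kappa^2]$.

The highest power of $t$ in $y_0$ is $t^D$. So $p_q(t)y_0^q$ has a term of degree at least $qD-N\kappa^2$. For $j<q$, every term of $p_j(t)y_0^j$ has degree at most $(q-1)D+N\kappa^2$. Since $D>2N\kappa^2$, we get $p(t,y_0)\neq0$. The lemma follows from \eqref{eq:rank}.
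\end{proof}

\subsection{Proof of Theorem \ref{thm:cut}}

It remains to prove (ii). By fact (b), $H_1(E_K;V)$ is the quotient of $H_1(Y';V)$ by the image of
$$S'=\Bigl\{\sum_ia_i(\mu_i+m\lambda_i)+b_i(\nu_i+m\varepsilon_i)\Bigm|a_i,b_i\in V\Bigr\}.$$

\medskip\noindent\emph{Case 1: $\tau$ kills $\cR$ and $\D_J^\tau(t)=0$.}
The surjection $H_1(Y';V)\to H_1(E_J;V)$ kills the $V\mu_i$ and the $V\nu_i$. It kills the $V\varepsilon_i$ by (P2), and the $V\lambda_i$ by Lemma \ref{lem:classes}. It therefore factors through $H_1(E_K;V)$. Since $H_1(E_J;V)\neq0$, we obtain $\D_K^\tau(t)=0$ from \eqref{eq:zero}.

\medskip\noindent\emph{Case 2: $\tau$ does not kill $\cR$, or $\D_J^\tau(t)\neq0$.}
The classes $a\otimes c_i$ span $H_1(E_J;V)$, either by Lemma \ref{lem:classes} or because this space is zero. As in the proof of Lemma \ref{lem:transverse}, it follows that $H_1(\partial Y';V)\to H_1(Y';V)$ is onto. Let $\cL'$ be its kernel. Both $\cL'$ and $S'$ have half dimension. So it suffices to prove $\cL'\cap S'=0$, for then $H_1(E_K;V)=0$.

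The disc in (P2) meets $Y'$ in a disc with two holes. Its boundary consists of $\varepsilon_i$ and two oppositely oriented meridians of $L_i$. Since $m$ divides $D$, the loop described in (P2) acts on $V$ as the scalar $t^{\pm D}$. Choose the base path of $e_i$ through this disc. Then
\begin{equation}\label{eq:disc}
v(\varepsilon_i-\theta_i\mu_i)\in\cL'\quad\text{for all }v\in V,\qquad\text{where }\theta_i=\pm(1-t^{\pm D}).
\end{equation}
Whatever the signs, $\theta_i\bar\theta_i=(1-t^D)(1-t^{-D})$.

Let
$$w=\sum_ia_i(\mu_i+m\lambda_i)+b_i(\nu_i+m\varepsilon_i)$$
be an element of $\cL'\cap S'$. Since $\cL'$ is Lagrangian, $w$ is orthogonal to the elements \eqref{eq:disc}. By \eqref{eq:form}, this says that $\la b_i,v\ra+m\bar\theta_i\la a_i,v\ra=0$ for all $v\in V$. Hence
\begin{equation}\label{eq:b}
b_i=-m\bar\theta_ia_i.
\end{equation}
Subtract from $w$ the element $\sum_imb_i(\varepsilon_i-\theta_i\mu_i)$ of $\cL'$. We find that
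$$\sum_i\Bigl((1-m^2\theta_i\bar\theta_i)\,a_i\mu_i+m\,a_i\lambda_i+b_i\nu_i\Bigr)\in\cL'.$$
By (P1), filling $Y'$ along the $\nu_i$ gives $Y$. Pushing the last relation into $Y$, we obtain
$$m\sum_ia_i(y_0\mu_i+\lambda_i)\in\cL.$$
Lemma \ref{lem:transverse} shows that all the $a_i$ are zero, and then so are the $b_i$ by \eqref{eq:b}. Thus $\cL'\cap S'=0$, and $\D_K^\tau(t)\neq0$.

The two cases together prove (ii), and with it Theorem \ref{thm:cut}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding remark}\label{sec:remark}

For fixed $n$, the condition $\ord(K)\leq n$ can be tested by trying all homomorphisms to groups of order at most $n$. Theorem \ref{thm:order} says that this search cannot be replaced by a polynomial-time procedure unless $\mathrm P=\mathrm{NP}$. It does not say how large $n$ must be for the search to succeed on a non-fibered knot. The proof of Theorem \ref{thm:FV} rests on the separability of surface subgroups and gives no explicit bound.

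\begin{problem}
Find an explicit upper bound for the TAV order of a non-fibered knot in terms of its crossing number.
\end{problem}

Our construction is polynomial only for fixed $N$, because both $m=N!$ and the set $\Omega$ grow quickly with $N$.

\begin{problem}
Is there $\epsilon>0$ such that it is NP-hard to approximate $\ord(K)$ within a factor $c^\epsilon$, where $c$ is the number of crossings of the given diagram?
\end{problem}

Finally, we have not controlled the geometry of the knots produced by Theorem \ref{thm:cut}.

\begin{problem}
Do Theorems \ref{thm:dichotomy} and \ref{thm:order} remain true for hyperbolic knots, or for alternating knots?
\end{problem}

\end{document}
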